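\documentclass[prx,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Matrix Product Dualities of Open Exclusion Processes and XYZ Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary-driven symmetric exclusion process was recently mapped to equilibrium by a matrix product operator. We construct invertible matrix product intertwiners for the asymmetric exclusion process and for the XYZ chain with generic couplings and boundary fields. They exchange one parameter between the two boundaries. On $N$ sites their bond dimension is at most $\lfloor N/2\rfloor+1$, and we exhibit XXZ pairs for which no smaller value is possible. We then determine all dual pairs of open exclusion processes with $N\ge4$. In particular, a driven process is dual to an equilibrium one exactly when its hopping is symmetric and the sum of its two inverse reservoir couplings is not one of $1,\dots,N-1$. As an application, we obtain an identity between finite-time current distributions in the low- and high-density phases.
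\end{abstract}
\maketitle

\emph{\textbf{Introduction.}}---A duality transfers the spectrum and eigenstates of one many-body system to another. It is most useful when the operator that implements it has a compact description. For many dualities of quantum spin chains, this description is a matrix product operator (MPO)~\cite{CPSV,LDOV}. Boundary-driven Markov processes have a matrix product structure of their own: Derrida, Evans, Hakim and Pasquier obtained the steady state of the open exclusion process from a local relation that telescopes along the chain~\cite{DEHP}.

Frassek, de Gier, Li and Verstraete~\cite{FGLV} extended this mechanism from states to operators. For the symmetric simple exclusion process (SSEP) on $N$ sites, they found an MPO of bond dimension $2N+1$ that intertwines driven and equilibrium reservoirs. This put in tensor-network form a correspondence known from the spectrum~\cite{ADHR}, from hydrodynamics~\cite{TKL} and from non-local conserved charges~\cite{Frassek,FGK}. They left open the construction for the asymmetric simple exclusion process (ASEP) and the XXZ chain.

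Several spectral coincidences are known for these anisotropic models. Nichols, Rittenberg and de Gier related the XXZ chain with one non-diagonal boundary to a chain with diagonal boundaries~\cite{NRG}. Bajnok derived such equivalences, for constrained boundary parameters, by moving a defect through the chain~\cite{Bajnok}. For general boundaries, a symmetric dependence on left and right parameters can be read off from the Bethe equations and functional relations~\cite{dGE,LP,CYSW}. Our concern is with the operators behind this symmetry, their bond dimension, and whether other dualities exist.

In this Letter, we prove four statements. (I) The XYZ chain with generic boundary fields has an invertible MPO that exchanges a parameter between its ends. (II) For the ASEP this MPO is explicit, it is invertible for all stochastic rates, and its bond dimension is optimal in a sense specified below. (III) The duality between the SSEP and equilibrium fails at exactly $N-1$ values of one parameter, and otherwise requires a bond dimension linear in $N$. (IV) These maps account for all dualities between open exclusion processes with $N\ge4$. The bases behind (I) and (II) are of Baxter's vertex--face type~\cite{Baxter}, as used for open chains in Refs.~\cite{FHSY,NT} and for the ASEP in Refs.~\cite{Simon,CRS}. We derive the properties we need, and no Bethe ansatz is assumed.

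\emph{\textbf{Boundary-exchanging MPO intertwiners.}}---Let $H=A_{\rm L}+\sum_{i=1}^{N-1}h_{i,i+1}+A_{\rm R}$ act on $(\mathbb C^2)^{\otimes N}$, and let $H'$ have the same bulk with boundary terms $B_{\rm L},B_{\rm R}$. The generalised exchange relations of Ref.~\cite{FGLV} are
\begin{gather}
[h_{i,i+1},\bL_i\bL_{i+1}]=\bL_i\bZ_{i+1}-\bZ_i\bL_{i+1},\label{eq:bulk}\\
\langle W|(A_{\rm L}\bL-\bL B_{\rm L}-\bZ)=0,\qquad
(A_{\rm R}\bL-\bL B_{\rm R}+\bZ)|V\rangle=0.\label{eq:bdry}
\end{gather}
Summed along the chain, they give $HG=GH'$ for $G=\langle W|\bL_1\cdots\bL_N|V\rangle$.

We call $H$ and $H'$ \emph{dual} if they have an \emph{invertible} intertwiner. Without invertibility any two Markov processes would qualify, through $|P^{\rm ss}\rangle\langle+|$, where $P^{\rm ss}$ is the steady state of $H$ and $\langle+|=(1,1)^{\otimes N}$. We write $\chi_j$ for the operator Schmidt rank across the bond $(j,j+1)$ and put $j_*=\min(j,N-j)$. The smallest bond dimension of an operator, allowing site-dependent tensors, is $\max_j\chi_j$~\cite{CPSV}.

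Take $h_{i,i+1}=\sigma_i\cdot J\sigma_{i+1}$ with $J=\diag(J_1,J_2,J_3)$, and let $H(y_{\rm L},y_{\rm R})$ have boundary terms $y_{\rm L}\cdot\sigma_1$ and $y_{\rm R}\cdot\sigma_N$. All parameters may be complex, and the dot product on $\mathbb C^3$ is bilinear. Choose diagonal matrices $S,S'$ and vectors $n,m$ with
\begin{equation}
S^2=J^2+\mu,\qquad S'^2=J^2+\lambda,\qquad n^2=m^2=1,
\end{equation}
where $\lambda,\mu$ are scalars. These data form an irreducible variety, and \emph{generic} means outside a proper subvariety.

\textbf{(I)} \emph{The chains}
\begin{equation}
H=H(S'n,Sm),\qquad H'=H(Sn,S'm)\label{eq:ivory}
\end{equation}
\emph{have the same characteristic polynomial. For generic data they are dual, through an MPO that obeys Eqs.~(\ref{eq:bulk}) and (\ref{eq:bdry}) and has $\chi_j\le j_*+1$ for all $j$.}

The fields in Eq.~(\ref{eq:ivory}) lie on two confocal quadrics. For $N=1$ the equality of spectra is Ivory's theorem, $(S'n+Sm)^2=(Sn+S'm)^2$~\cite{IT}. We prove (I) by labelling the auxiliary space with straight lines on these quadrics. A prime denotes the exchange $S\leftrightarrow S'$.

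We first construct the lines. Through each unit vector $m$ passes exactly one line $\ell=m+\mathbb C\ep$ with $m\times\ep=\ii\ep$. It consists of unit vectors, since $\ep^2=m\cdot\ep=0$. The vectors orthogonal to $\ep$ are spanned by $m$ and $\ep$, so
\begin{equation}
w\cdot\tilde w=(m\cdot w)(m\cdot\tilde w)\qquad\text{if }w\cdot\ep=\tilde w\cdot\ep=0.\label{eq:perp}
\end{equation}
A \emph{ruling} is such a line together with a choice of $\ep$ satisfying $(J\ep)^2=1$. Its base point $m_\ell\in\ell$ is fixed by $Jm_\ell\cdot J\ep=0$. Put $p=Jm_\ell$ and $k=J\ep$, suppose that $p^2\ne0$, and define
\begin{equation}
\ep_\pm=\mp\frac{p\pm\ii\,p\times k}{p^2},\qquad \ell_\pm=\pm k+\mathbb C\ep_\pm .
\end{equation}
From $k^2=1$ and $k\cdot p=0$ we get $\pm k\times\ep_\pm=\ii\ep_\pm$. The vectors $\mp J\ep_\pm$ are orthogonal to $\ep$ and have scalar product $1$ with $m_\ell$, so they lie on $\ell$. Hence $(J\ep_\pm)^2=1$, and $\ell_\pm$ are rulings.

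Each of the statements $\tilde\ell=\ell_+$ and $\ell=\tilde\ell_-$ is equivalent to the pair of conditions $J\ep\in\tilde\ell$, $-J\tilde\ep\in\ell$. Starting from a ruling $\ell_0$ through $m$, we therefore obtain a sequence with $(\ell_x)_\pm=\ell_{x\pm1}$. Generically $p^2\neq0$ for all $|x|\le N$. Indeed, if $J_1=J_2\ne0$ and $J_3^2\ne J_1^2$, every base point has vanishing third component and $p^2=J_1^2$.

Next we express the bulk interaction in terms of the rulings. For $\ell=\ell_x$ put
\[
y_x=Sm_\ell,\qquad e_x=S\ep,\qquad \Pi_x^\pm=\tfrac12(1\pm e_x\cdot\sigma).
\]
We drop the index $x$ where possible. We have $e^2=1$ and $y\cdot e=0$. Complete $e$ to a right-handed orthonormal frame $(e^{(1)},e^{(2)},e)$, and put $f=e^{(1)}-\ii e^{(2)}$ and $\bar f=e^{(1)}+\ii e^{(2)}$. Let $|\pm\rangle$ be a basis in which the components of $\sigma$ along this frame are the standard Pauli matrices, and let $\langle\pm|$ be its dual basis. In this basis for the second of two sites,
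\begin{equation}
K:=h_{1,2}+y\cdot\sigma_2=\begin{pmatrix}Sk\cdot\sigma&X\\Y&-Sk\cdot\sigma\end{pmatrix},\qquad
X=y\cdot f+Jf\cdot\sigma,\quad Y=y\cdot\bar f+J\bar f\cdot\sigma .\label{eq:K}
\end{equation}
Equation~(\ref{eq:perp}) applies to $Sf$ and $S\bar f$. It gives $\det X=\det Y=0$ and $Jf\cdot J\bar f=y^2-2\mu$, where $y^2=p^2+\mu$. We multiply $X$ and $Y$ using $f\times\bar f=2\ii e$ and $p\times k=\ii\adj(J)\ep$, where $\adj$ is the adjugate:
\begin{equation}
XY=2p^2+2S(p+\ii p\times k)\cdot\sigma=4p^2\,\Pi^-_{x+1},\qquad
YX=2p^2+2S(p-\ii p\times k)\cdot\sigma=4p^2\,\Pi^+_{x-1}.\label{eq:XY}
\end{equation}
Thus $X$ and $Y$ have rank one, with $X=\Pi^-_{x+1}X\Pi^+_{x-1}$ and $Y=\Pi^+_{x-1}Y\Pi^-_{x+1}$. The key point is that $p^2$ does not depend on $S$.

We can now define the tensors. Let $\pi_x^+=\theta_x|+\rangle\langle+|'$ and $\pi_x^-=|-\rangle\langle-|'$, with non-zero scalars $\theta_x$ to be fixed. Set $|V\rangle=|0\rangle$, $\langle W|=\sum_xW_x\langle x|$ and
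\begin{equation}
\bL=\sum_{x,\pm}\pi^\pm_x\otimes|x\pm1\rangle\langle x|,\qquad
\bZ=\sum_{x,\pm}\big[\pi_x^\pm\,(y'_x\cdot\sigma)-(y_x\cdot\sigma)\,\pi_x^\pm\big]\otimes|x\pm1\rangle\langle x|.
\end{equation}
Since $(e\cdot\sigma)\pi^\pm=\pi^\pm(e'\cdot\sigma)$, the base point in $\bZ$ may be replaced by any other point of $\ell_x$. Choosing $m\in\ell_0$ gives the right boundary relation.

Applied to $|x\rangle$, the bulk relation reads $K\bL_1\bL_2-\bL_1\bL_2K'+\bZ_1\bL_2=0$. Its diagonal blocks hold because $\pm k\in\ell_{x\pm1}$. Its off-diagonal blocks reduce to
\begin{equation}
X\pi^+_{x-1}=\theta_x\pi^-_{x+1}X',\qquad \theta_xY\pi^-_{x+1}=\pi^+_{x-1}Y'.\label{eq:off}
\end{equation}
The two sides of the first equation are non-zero and have the same image and kernel, so it fixes $\theta_x/\theta_{x-1}$. Multiplying it by $Y$ on the left and by $Y'$ on the right gives the second, by Eq.~(\ref{eq:XY}).

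The left boundary relation reads $(z\cdot\sigma)g_x=g_x(z'\cdot\sigma)$, where $z=S'n+y_x$ and $g_x=W_{x+1}\pi_x^++W_{x-1}\pi_x^-$. The quantities
\begin{equation}
z\cdot e=n\cdot SS'\ep,\qquad z^2=(Jn)^2+p^2+\lambda+\mu+2\,n\cdot SS'm_\ell
\end{equation}
are invariant under priming. In the bases $|\pm\rangle$ and $|\pm\rangle'$, the matrices $z\cdot\sigma$ and $z'\cdot\sigma$ therefore have the same diagonal and the same product $z^2-(z\cdot e)^2$ of off-diagonal entries. This product is generically non-zero, because it vanishes on two planes while $z$ ranges over a non-degenerate quadric. A unique non-zero ratio $W_{x+1}/W_{x-1}$ then solves the relation.

This proves $HG=GH'$. The operators $G_j(x)=\langle W|\bL_1\cdots\bL_j|x\rangle$ obey $G_{j}(x)=\sum_\pm G_{j-1}(x\pm1)\otimes\pi_x^\pm$, so they are invertible by induction. The equality of characteristic polynomials extends to all data by continuity.

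It remains to bound $\chi_j$. We claim that \emph{any} operator that intertwines the two chains for all $m\in\ell_0$ has $\chi_j\le N-j+1$. Such an operator intertwines $e_0\cdot\sigma_N$ with $e'_0\cdot\sigma_N$, so it equals $G_+\otimes\pi_0^++G_-\otimes\pi_0^-$. By Eq.~(\ref{eq:K}), $G_\pm$ intertwines the chains of $N-1$ sites at the point $\pm k\in\ell_{\pm1}$, and
\begin{equation}
XG_-=\theta_0G_+X',\qquad\theta_0YG_+=G_-Y'.\label{eq:Gpm}
\end{equation}
Hence $XYG_+=G_+X'Y'$ and $YXG_-=G_-Y'X'$. By Eq.~(\ref{eq:XY}), $G_\pm$ then intertwines along the whole of $\ell_{\pm1}$ and can be decomposed in the same way. Comparing Eqs.~(\ref{eq:Gpm}) and (\ref{eq:off}) gives $G_{+-}=G_{-+}$. After $N-j$ steps, the factor on the first $j$ sites depends only on the number of plus signs, which proves the claim.

The same proof applies at the left end, and also with $-\ii$ in place of $\ii$ in the definition of rulings. So $\chi_j\le j+1$ follows once $G$ is shown to intertwine along the line $n+\mathbb C\nu$ with $n\times\nu=-\ii\nu$. Conjugation by $g_x$ is a rotation taking the basis $(z',e',z'\times e')$ to $(z,e,z\times e)$. The three products
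\begin{equation}
S'\nu\cdot z=\nu\cdot(J^2n+SS'm_\ell),\quad S'\nu\cdot e=\nu\cdot SS'\ep,\quad
S'\nu\cdot(z\times e)=\ii\,\nu\cdot(S\adj S'+S'\adj S)\ep
\end{equation}
are invariant under priming, so this rotation takes $S\nu$ to $S'\nu$ for every $x$. Thus $(S'\nu\cdot\sigma_1)G=G(S\nu\cdot\sigma_1)$, and the proof of (I) is complete.

\emph{\textbf{Asymmetric Simple Exclusion Process.}}---Stochastic rates are not generic in the sense of (I), so we treat them directly. A site is empty ($0$) or occupied ($1$). Particles hop to the right at rate $1$, which sets the unit of time, and to the left at rate $q\in[0,1]$:
\begin{equation}
h=\big(|01\rangle-|10\rangle\big)\big(\langle10|-q\langle01|\big),\qquad
A_{\rm L}=\begin{pmatrix}-\alpha&\gamma/\xi\\ \xi\alpha&-\gamma\end{pmatrix},\qquad
A_{\rm R}=\begin{pmatrix}-\delta&\beta\\ \delta&-\beta\end{pmatrix}.
\end{equation}
An \emph{exclusion process} will always mean the irreducible Markov process with $\xi=1$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$. The parameter $\xi$ counts the particles entering on the left. With complex rates and $\xi$, the model is the XXZ chain with non-diagonal boundaries. We use the Askey--Wilson parameters~\cite{USW}, in a form that remains valid at $q=1$:
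\begin{equation}
\alpha=\frac1{(1+a)u},\quad \gamma=-ac\,\alpha,\quad \beta=\frac1{(1+b)v},\quad \delta=-bd\,\beta,\quad
c=(1-q)u-1,\quad d=(1-q)v-1.\label{eq:rates}
\end{equation}
Exclusion processes correspond bijectively to $a,b\ge0$ and $u,v>0$ with $c,d\le0$. For $q<1$ we write $H(a,c;b,d)$, which is symmetric in $a,c$ and in $b,d$. We put $\tilde a=a/\xi$ and $(w;q)_x=\prod_{i=0}^{x-1}(1-wq^i)$.

\textbf{(II)} \emph{Let $0\le q<1$, and let $a,b,c,d\ne-1$ and $\xi\neq0$ be complex with $(\tilde ac;q)_N(\tilde ad;q)_N\ne0$. Then $H=H(a,c;b,d)$ and $H'=H(a,d;b,c)$ are dual, through an MPO $G$ that is independent of $b$ and has $\chi_j\le j_*+1$. For all stochastic rates and $\xi>0$, this realises both exchanges $u\leftrightarrow v$ and $a\leftrightarrow b$, and the first extends to $q=1$.}

\emph{The bound is sharp. For $\xi=1$ and generic $q,a,c,d$, every invertible intertwiner at $b=1/d$ has $\chi_j\ge j_*+1$. So does every invertible operator that intertwines at two distinct values of $b$.}

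The tensors are
\begin{gather}
\bL=\sum_{x\ge0}\sum_{\eta=0,1}\pi_\eta(q^x)\otimes|x+\eta\rangle\langle x|,\qquad
|V\rangle=|0\rangle,\qquad W_x=\frac{(\tilde ad;q)_x}{(\tilde ac;q)_x},\nonumber\\
\pi_0(t)=\frac1{1+c}\begin{pmatrix}1&1/t\\ dt&d\end{pmatrix},\qquad
\pi_1(t)=\frac1{1+c}\begin{pmatrix}c&-1/t\\ -ct&1\end{pmatrix},\label{eq:asep}
\end{gather}
and only $0\le x\le N$ occurs.

We verify the exchange relations for $0<q<1$. Let $\phi_0(t)=(1,dt)^T$ and $\phi_1(t)=(1,-t)^T$, and define the matrix $C(t)$ by $C\phi_0=C\phi_1=-(d/v)\phi_1$. A prime now denotes $c\leftrightarrow d$, and hence $u\leftrightarrow v$. Then $\pi_\eta$ maps $\phi'_\eta$ to $\phi_\eta$ and annihilates $\phi'_{1-\eta}$. We obtain $\bZ$ from $\bL$ by replacing $\pi_\eta$ with $C\pi_\eta-\pi_\eta C'$.

The matrix $C+d/v$ annihilates $\phi_1$ and sends $\phi_0$ to $(1-q)(0,dt)^T$. The bulk term sends $(1,w)^T\otimes(1,\tilde w)^T$ to $(w-q\tilde w)(|01\rangle-|10\rangle)$. Write $|\eta\tilde\eta)=\phi_\eta(q^{\tilde\eta}t)\otimes\phi_{\tilde\eta}(t)$, and evaluate each $C$ at the argument of the vector on which it acts. Then $h+C\otimes1-1\otimes C$ acts as
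\begin{equation}
|00)\mapsto0,\qquad|11)\mapsto0,\qquad|10)\mapsto|01)-|10),\qquad|01)\mapsto q|10)-q|01).\label{eq:bulkasep}
\end{equation}
The coefficients are invariant under priming, which proves Eq.~(\ref{eq:bulk}). In the basis $\phi_0,\phi_1$, the matrix $A_{\rm R}+C(1)$ is $\diag(0,(q-1)/(1+b))$. This is also invariant, which proves the right boundary relation.

At the left end, $A_{\rm L}=\alpha(-1,\xi)^T(1,\tilde ac)$. For $\xi=1$, the matrix of $A_{\rm L}-C(t)$ in the basis $\phi_0,\phi_1$ is
\begin{equation}
M(t)=\frac{1-q}{(1+a)(1+c)(1+d)\,t}
\begin{pmatrix}(1-t)(1+acdt)&(1-t)(1-act)\\[2pt]
-(1-adt)(1-cdt)&\ acdt^2+(ac+ad+cd+acd)t-1\end{pmatrix},\label{eq:M}
\end{equation}
and for general $\xi$ it is $M(t/\xi)$. Priming changes only one factor in each off-diagonal entry. The left boundary relation therefore holds when $(1-\tilde acq^x)W_{x+1}=(1-\tilde adq^x)W_x$, as it does in Eq.~(\ref{eq:asep}). Hence $HG=GH'$. Decomposing $G$ into blocks site by site gives
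\begin{equation}
\det G=(v/u)^{N2^{N-1}}\prod_{x=0}^NW_x^{\binom Nx}\ne0.\label{eq:det}
\end{equation}

We next bound the rank. One has $G_j(x)=W_x\Gamma_j(q^x)/(\tilde acq^x;q)_j$, where $\Gamma_0=1$ and
\begin{equation}
\Gamma_{j+1}(t)=(1-\tilde acq^jt)\,\Gamma_j(t)\otimes\pi_0(t)+(1-\tilde adt)\,\Gamma_j(qt)\otimes\pi_1(t).\label{eq:Gamma}
\end{equation}
By induction, $\Gamma_j$ is a polynomial of degree at most $j$ in $t$, because the terms in $t^{-1}$ and $t^{j+2}$ cancel in Eq.~(\ref{eq:Gamma}). The $N-j+1$ left factors $G_j(x)$ thus span at most $j+1$ dimensions, so $\chi_j\le j_*+1$.

The recursion also covers the endpoints $q=0,1$. Express $c,d$ through $q,u,v$. After multiplication by $1+c=(1-q)u$, the right side of Eq.~(\ref{eq:Gamma}) vanishes at $q=1$. By induction, $\Gamma_j$ is a polynomial in $t,q,\tilde a,v,u^{\pm1}$. So $G=\Gamma_N(1)/(\tilde ac;q)_N$ is regular at $q=0$, and at $q=1$ if $\tilde a\ge0$. The intertwining relation, the rank bound and Eq.~(\ref{eq:det}) pass to these limits.

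For stochastic rates $ac,ad\le0$, so the hypothesis of (II) always holds. The exchange $a\leftrightarrow b$ follows by relabelling $(a,c,b,d)\to(c,a,d,b)$, since $ca,cb\le0$ as well.

Finally we prove sharpness. Let $\xi=1$ and $b=1/d$. Apply Eqs.~(\ref{eq:bulkasep}) and (\ref{eq:M}) to $H'=H(a,d;c,b)$. The first column of $M(1)$ then vanishes, so $H'$ annihilates the product vector $\Omega=((d,1)^T)^{\otimes N}$. The eigenvalue $0$ is generically simple when $b=1/d$. Indeed, by the part already proved the spectrum is symmetric in $a,b,c,d$, and $H(b,c;d,a)$ is an irreducible Markov process for $d>0$ and $a,c\in(-1,0)$. Every invertible intertwiner therefore maps $\Omega$ to a non-zero multiple of $G\Omega$, and its $\chi_j$ is at least the Schmidt rank of $G\Omega$.

By semicontinuity of the rank, it suffices to show that this Schmidt rank is $j_*+1$ for $a=0$ and generic $q,c,d$. Apply Eq.~(\ref{eq:Gamma}) to $\Omega$. Up to the factor $1/(1+c)$, adding a site turns a component $t^r$ into the two components
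\begin{equation}
(1-q^r)t^{r-1}+d(1+cq^r)t^r,\qquad (d+q^r)t^r+d(d-cq^r)t^{r+1}.
\end{equation}
The first map preserves non-zero constants and the second raises the degree. After $j$ sites, the components span all polynomials of degree at most $j$. The left factors of $G\Omega$, at $t=1,q,\dots,q^{N-j}$, therefore span $j_*+1$ dimensions.

The right factors are linearly independent. The one labelled $x$ is a combination of basis vectors $|\eta_{j+1}\dots\eta_N)=\bigotimes_i\phi_{\eta_i}(q^{\eta_{i+1}+\dots+\eta_N})$ with exactly $x$ ones, and its coefficient at $|1\dots10\dots0)$ is a non-zero multiple of $(cd;q)_x$. This gives the required rank. Lastly, $H$ and $H'$ are affine in $1/(1+b)$, so an intertwiner at two values of $b$ is also one at $b=1/d$. This proves (II).

\emph{\textbf{Symmetric Simple Exclusion Process.}}---At $q=1$ we have $u=1/(\alpha+\gamma)$ and $v=1/(\beta+\delta)$. Put $s=u+v$, and let $\Delta=\alpha u-\delta v$ be the difference of the reservoir densities. Change the basis at each site to $|0)=(1-\delta v,\delta v)^T$, $|1)=(-1,1)^T$, with matrix units $\mathsf e_{\eta\tilde\eta}$ and $\mathsf n=\mathsf e_{11}$. The bulk term is unchanged, and
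\begin{equation}
H=H_{\rm E}+\frac\Delta u(\mathsf e_{10})_1,\qquad H_{\rm E}=\sum_ih_{i,i+1}-\frac{\mathsf n_1}u-\frac{\mathsf n_N}v.\label{eq:ssep}
\end{equation}
The equilibrium operator $H_{\rm E}$ is real and symmetric, and it conserves the number of ones.

\textbf{(III)} \emph{Let $\Delta\ne0$. If $s\notin\{1,\dots,N-1\}$, then $H$ is dual to $H_{\rm E}$, and every invertible $U$ with $HU=UH'$, for an equilibrium SSEP $H'$, has $\chi_j\ge j_*+1$. If $s\in\{1,\dots,N-1\}$, then $H$ is not diagonalisable, so it is not dual to any reversible process.}

For existence we use the MPO of Ref.~\cite{FGLV}, in a gauge where its bulk tensor has no poles:
\begin{equation}
\bL|x\rangle=\mathsf e_{00}|x+1\rangle+(x+v)\,\mathsf e_{10}|x\rangle+\mathsf e_{11}|x-1\rangle,\qquad
\bZ=\mathsf e_{10},\qquad |V\rangle=|0\rangle.
\end{equation}
The bulk relation reduces to $[\bL^{10},\bL^{00}]=\bL^{00}$, $[\bL^{10},\bL^{11}]=-\bL^{11}$ and $[\bL^{00},\bL^{11}]=0$, which hold. The right boundary relation is immediate. The left one reads
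\begin{equation}
\Delta W_{x+1}=(x+s)W_x,\qquad|x|\le N-1.\label{eq:W}
\end{equation}
A matrix element of the resulting operator $U$, from $k$ ones to $k'$ ones, is proportional to $W_{N-k-k'}$. The operator is triangular, with diagonal entries $W_{N-2k}$. If $s\notin\{1,\dots,N-1\}$, Eq.~(\ref{eq:W}) has a solution without zeros. The value $W_{-N}$ is unconstrained, so $U$ can be chosen invertible.

For the lower bound, an invertible intertwiner maps the Bernoulli steady state of $H'$ to a non-zero multiple of $U|0\dots0)$. The right factors of this vector, labelled by $x=0,\dots,N-j$, are non-zero and contain exactly $x$ zeros, so they are independent. The left factor at $x$ has the components
\begin{equation}
(x+v)^kW_{x+j-k}=\Delta^{k-j}W_x\,(x+v)^k\prod_{i=0}^{j-k-1}(x+s+i),\qquad k=0,\dots,j,
\end{equation}
at the configurations $0^{j-k}1^k$. The polynomials multiplying $W_x$ have degree $j$ and vanish at $x=-v$ to order exactly $k$. They form a basis of the polynomials of degree at most $j$, so the Schmidt rank is $j_*+1$.

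Now let $s=s_0\in\{1,\dots,N-1\}$, and vary $u$ at fixed $v$ and $\Delta$. The solution of Eq.~(\ref{eq:W}) with $W_{-s_0}=1$ and $W_{-N}=0$ is smooth near $s=s_0$. At $s=s_0$ it vanishes for all $x>-s_0$. On the sector with $s_0$ ones we then have $U=|F\rangle\langle\psi|$, where $|F\rangle=|1\dots1)$ and $\psi$ is real. Since $H|F\rangle=E|F\rangle$ with $E=-1/u-1/v$, the intertwining relation gives $H_{\rm E}|\psi\rangle=E|\psi\rangle$. Differentiating $HU=UH_{\rm E}$ with respect to $u$ and applying the result to $\psi$, we find
\begin{equation}
(H-E)\,(\partial_uU)|\psi\rangle=-u^{-2}\,\langle\psi|(1-\mathsf n_1)|\psi\rangle\,|F\rangle .
\end{equation}
The component of $\psi$ at $0\,1^{s_0}0^{N-s_0-1}$ is $-uv^{N-s_0-1}\ne0$, so the right side does not vanish. Hence $H$ has a non-trivial Jordan block at $E$. A reversible process is diagonalisable, and (III) follows.

\emph{\textbf{Classification of dualities.}}---The constructions above give every dual pair.

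\textbf{(IV)} \emph{Let $N\ge4$. Two exclusion processes have the same characteristic polynomial if and only if they have the same $q$, the same unordered pair $\{u,v\}$ and, when $q<1$, the same unordered pair $\{a,b\}$. They are then dual, unless $q=1$, $u+v\in\{1,\dots,N-1\}$ and exactly one of them is in equilibrium. Every dual pair has an invertible intertwiner of bond dimension $O(N^2)$.}

Detailed balance is equivalent to $\alpha\beta=q^{N-1}\gamma\delta$, and both exchanges preserve $\alpha\beta$ and $\gamma\delta$. So for $q<1$, a driven exclusion process is never dual to one in equilibrium.

Sufficiency follows from (II) and (III). At $q=1$ we also use that the spectrum of Eq.~(\ref{eq:ssep}) is independent of $\Delta$, by block triangularity, and that a non-zero $\Delta$ can be rescaled by a product operator. In each case we need at most two MPOs of linear bond dimension, together with product operators.

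For necessity, we first compute spectral invariants of the XYZ chain $H(y_{\rm L},y_{\rm R})$. We use the cumulants defined by $\log(2^{-N}\Tr e^{wH})=\sum_r\kappa_rw^r/r!$. The elliptic coordinates $\lambda_1,\lambda_2,\lambda_3$ of a field $y$ are the roots of
\begin{equation}
\prod_k(\lambda+J_k^2)-\sum_ky_k^2\prod_{l\ne k}(\lambda+J_l^2).
\end{equation}
They satisfy $y^2=\sum_i\lambda_i+\Tr J^2$ and $y_k^2\prod_{l\ne k}(J_l^2-J_k^2)=\prod_i(\lambda_i+J_k^2)$. Equation~(\ref{eq:ivory}) thus exchanges one coordinate of $y_{\rm L}$ with one of $y_{\rm R}$, and it preserves $P_k=y_{{\rm L},k}\,y_{{\rm R},k}$. Let $\lambda_1,\dots,\lambda_6$ be the coordinates of both fields. We claim that, for $2\le r\le N+2$,
\begin{equation}
\kappa_r=\sum_{i=1}^6f_r(\lambda_i)+R_r,\qquad
R_r=\begin{cases}0,&r\le N,\\ (N+1)!\sum_kJ_k^{N-1}P_k,&r=N+1,\\
-\frac{N-1}3(N+2)!\,J_1J_2J_3\sum_kJ_k^{N-3}P_k,&r=N+2.\end{cases}\label{eq:cum}
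\end{equation}
Here $f_r$ is a polynomial depending only on $J$ and $N$. Its degree is exactly $r/2$ for even $r$, and at most $(r-3)/2$ for odd $r$.

To prove this, let $R_r$ collect the terms of $\kappa_r$ that involve both fields. Each such term contains every bond, because the trace factorises when a bond is removed. So $R_r=0$ for $r\le N$. For $r=N+1$ and $N+2$, each site carries two or three Pauli matrices. Such a word cannot be split into two parts with non-zero trace, so its contribution to the cumulant equals its contribution to the moment.

For $r=N+1$, all Pauli indices must equal some $k$, and the factors commute. For $r=N+2$, one field or one bond occurs twice. A repeated field cancels in the sum over orderings. A repeated bond must carry the two indices other than $k$, with product $-\sigma^k\otimes\sigma^k$. Each of its two factors anticommutes with the two neighbouring terms. The number of these terms lying between the two factors is $0,1,2$ with frequencies $\frac12,\frac13,\frac16$, so the mean sign is $\frac13$. This gives $R_r$.

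Apart from a constant, the remainder of $\kappa_r$ is $F_r(y_{\rm L})+F_r(y_{\rm R})$ for a polynomial $F_r$. Global spin rotations by $\pi$ and transposition show that $F_r$ is even in each component. For even $r$, its top-degree part is $(\log\cosh)^{(r)}(0)\,(y^2)^{r/2}$, which is non-zero. For odd $r$ its degree is at most $r-3$, since a word with one bond and fields at only one end is traceless. By (I), $F_r(y_{\rm L})+F_r(y_{\rm R})$ is invariant under the exchange of coordinates. For generic $J$, the mixed derivatives of $F_r$ in $\lambda_1,\lambda_2,\lambda_3$ therefore vanish, which gives Eq.~(\ref{eq:cum}). Up to a constant, $f_r(\lambda)=F_r(\sqrt{\lambda+J_1^2},0,0)$. This is polynomial in $J$, so the formula extends to all $J$.

We apply this to exclusion processes. For $q>0$, a diagonal similarity transformation turns $H$ into a constant plus the chain with
\begin{gather}
J=\diag\Big(\frac{\sqrt q}2,\frac{\sqrt q}2,\frac{1+q}4\Big),\qquad
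y_{{\rm L},3}=\frac{\gamma-\alpha}2+g,\qquad y_{{\rm R},3}=\frac{\beta-\delta}2-g,\qquad g=\frac{1-q}4,\nonumber\\
y_{{\rm L},1}^2+y_{{\rm L},2}^2=\alpha\gamma,\qquad y_{{\rm R},1}^2+y_{{\rm R},2}^2=\beta\delta,\qquad
2^NJ_1^{N-1}(P_1+P_2)=\alpha\beta+q^{N-1}\gamma\delta .
\end{gather}
The resulting expressions for $\kappa_r$ hold at $q=0$ by continuity. First, $\kappa_3=-6(N-1)J_1J_2J_3$ determines $q$. The even cumulants then determine $\sum_i\lambda_i^k$ for all $k\le N/2$, and in particular for $k=1,2$. At $q=1$, four coordinates equal $-\frac14$ and the other two are $(u^{-2}-1)/4$ and $(v^{-2}-1)/4$. This determines $\{u,v\}$.

For $q<1$, put $\zeta_w=(1-w)/(1+w)$ for $w=a,b,c,d$, and let $\Sigma_1,\dots,\Sigma_4$ be the elementary symmetric polynomials in these four numbers. By Eq.~(\ref{eq:rates}), $y_{{\rm L},3}=-g\zeta_a\zeta_c$ and $\alpha\gamma=-g^2(1-\zeta_a^2)(1-\zeta_c^2)$. The same formulas hold on the right, with the opposite sign for $y_{{\rm R},3}$. Two coordinates therefore equal $-J_1^2$, and the other four are $g^2\zeta_w^2-J_3^2$. Moreover,
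\begin{equation}
\alpha+\beta+\gamma+\delta=2g\Sigma_1,\qquad \alpha\beta=g^2\prod_w(1+\zeta_w),\qquad
\gamma\delta=g^2\prod_w(1-\zeta_w),\qquad P_3=-g^2\Sigma_4 .
\end{equation}
So $\Tr H$ determines $\Sigma_1>0$. By Newton's identities, $\sum_w\zeta_w^2$ and $\sum_w\zeta_w^4$ determine $\Sigma_2$ and $\Sigma_1\Sigma_3-\Sigma_4$.

Let $r$ be the odd one of $N+1$ and $N+2$. Since $\deg f_r\le N/2$, the spectrum determines $R_r$, and hence
\begin{equation}
(1-q^{N-1})\,\Sigma_3+(1+q^{N-1}-2\omega)\,\Sigma_4,\qquad
\omega=\begin{cases}\big(\frac{1+q}2\big)^{N-1},&N\text{ even},\\[2pt] q\big(\frac{1+q}2\big)^{N-3},&N\text{ odd}.\end{cases}
\end{equation}
The first coefficient is positive. The second is non-negative, by convexity and $q\le(\frac{1+q}2)^2$. This combination is therefore independent of $\Sigma_1\Sigma_3-\Sigma_4$, so all four $\Sigma_k$ are determined, and with them the multiset $\{a,b,c,d\}$. Since $c,d\le0\le a,b$, the pairs $\{a,b\}$ and $\{c,d\}$ are determined too. This proves (IV).

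Equation~(\ref{eq:cum}) also gives a converse to (I) for a generic XYZ chain with $N\ge12$. At fixed $J$, the cumulants $\kappa_2,\dots,\kappa_{12}$ determine the six coordinates, and hence each $P_k^2$. Then $R_{N+1}$ generically determines the signs of the $P_k$. So every isospectral pair of fields is reached by repeating the exchange (\ref{eq:ivory}) and by reversing the same components of both fields.

\emph{\textbf{Physical Applications.}}---At $t=1$, the covector $(1,1)$ annihilates $\pi_1$ and is multiplied by $v/u$ under $\pi_0$. Hence $\langle+|G=(v/u)^N\langle+|$ for every $\xi$. At $\xi=1$, the operator $(u/v)^NG$ therefore maps the normalised steady state of $H'$ to that of $H$, and it maps all relaxation modes as well. In the same way, $G\,\phi'_0(1)^{\otimes N}=\phi_0(1)^{\otimes N}$.

These two properties give an identity at finite time. Let $q<1$, and let $Q_T(a,b)$ be the net number of particles that enter through the left boundary up to time $T$, for the process $H(a,c;b,d)$ started from the Bernoulli measure $\rho_b$ of density $b/(1+b)$. Its generating function is $\langle+|e^{TH}|\rho_b\rangle$, with counting parameter $\xi>0$. The MPO for $a\leftrightarrow b$, multiplied by $(1+a)^N/(1+b)^N$, fixes $\langle+|$ and sends $\rho_a$ to $\rho_b$. The two generating functions are thus equal, and
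\begin{equation}
Q_T(a,b)\overset{\text{law}}=Q_T(b,a)\qquad\text{for all }N\text{ and }T,
\end{equation}
with $c$ and $d$ held fixed. For $a>\max(b,1)$, the first process is in the low-density phase and the second is in the high-density phase. The identity is distinct from particle--hole reflection, which also exchanges $c$ with $d$ and moves the point of measurement to the right boundary. It is a finite-lattice counterpart of the symmetry between the boundary parameter and the initial slope in half-space Kardar--Parisi--Zhang growth~\cite{BKLD}.

Statement (III) also has a dynamical consequence. The common choice $\alpha+\gamma=\beta+\delta=1$ has $s=2$. For $\Delta\ne0$ and every $N\ge3$, some transition probabilities then contain a term $Te^{-2T}$, possibly with higher powers of $T$. No equilibrium process relaxes in this way. These couplings must therefore be excluded from the invertible maps to equilibrium of Refs.~\cite{FGK,FGLV}.

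\emph{\textbf{Discussion.}}---The exchange relations of Ref.~\cite{FGLV} have invertible solutions for the ASEP and for the generic XXZ and XYZ chains, with bond dimension at most $\lfloor N/2\rfloor+1$. Together with the SSEP solution of that work, they account for every dual pair of open exclusion processes with $N\ge4$.

Some questions remain. For the ASEP, our lower bound covers all invertible intertwiners at generic points of the non-stochastic locus $bd=1$, and those valid at two values of $b$ for generic stochastic rates. We expect the same bound for all invertible intertwiners at a single generic set of rates, but have not proved it. For the map from equilibrium to the driven SSEP, the minimal bond dimension lies between $\lfloor N/2\rfloor+1$ and $2N+1$, and its exact value is open. We have also not classified the non-generic XYZ fields for which the chains in Eq.~(\ref{eq:ivory}) fail to be dual.

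\begin{thebibliography}{99}
\bibitem{CPSV} J. I. Cirac, D. P\'erez-Garc\'ia, N. Schuch, and F. Verstraete, Rev. Mod. Phys. \textbf{93}, 045003 (2021).
\bibitem{LDOV} L. Lootens, C. Delcamp, G. Ortiz, and F. Verstraete, PRX Quantum \textbf{4}, 020357 (2023).
\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A \textbf{26}, 1493 (1993).
\bibitem{FGLV} R. Frassek, J. de Gier, J. Li, and F. Verstraete, \emph{Intertwining Markov processes via matrix product operators}, arXiv:2603.09928.
\bibitem{ADHR} F. C. Alcaraz, M. Droz, M. Henkel, and V. Rittenberg, Ann. Phys. \textbf{230}, 250 (1994).
\bibitem{TKL} J. Tailleur, J. Kurchan, and V. Lecomte, Phys. Rev. Lett. \textbf{99}, 150602 (2007).
\bibitem{Frassek} R. Frassek, \emph{Eigenstates of triangularisable open XXX spin chains and closed-form solutions for the steady state of the open SSEP}, arXiv:1910.13163.
\bibitem{FGK} R. Frassek, C. Giardin\`a, and J. Kurchan, SciPost Phys. \textbf{9}, 054 (2020).
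\bibitem{NRG} A. Nichols, V. Rittenberg, and J. de Gier, J. Stat. Mech. (2005) P03003.
\bibitem{Bajnok} Z. Bajnok, \emph{Equivalences between spin models induced by defects}, arXiv:hep-th/0601107.
\bibitem{dGE} J. de Gier and F. H. L. Essler, Phys. Rev. Lett. \textbf{95}, 240601 (2005); arXiv:cond-mat/0609645.
\bibitem{LP} A. Lazarescu and V. Pasquier, J. Phys. A \textbf{47}, 295202 (2014).
\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi, and Y. Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-$\frac12$ chains with arbitrary boundary fields}, arXiv:1307.2023.
\bibitem{Baxter} R. J. Baxter, Ann. Phys. \textbf{76}, 25 (1973).
\bibitem{FHSY} H. Fan, B.-Y. Hou, K.-J. Shi, and Z.-X. Yang, Nucl. Phys. B \textbf{478}, 723 (1996).
\bibitem{NT} G. Niccoli and V. Terras, \emph{The open XYZ spin 1/2 chain: Separation of Variables and scalar products for boundary fields related by a constraint}, arXiv:2402.04112.
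\bibitem{Simon} D. Simon, \emph{Construction of a Coordinate Bethe Ansatz for the asymmetric simple exclusion process with open boundaries}, arXiv:0903.4968.
\bibitem{CRS} N. Cramp\'e, E. Ragoucy, and D. Simon, \emph{Eigenvectors of open XXZ and ASEP models for a class of non-diagonal boundary conditions}, arXiv:1009.4119.
\bibitem{IT} I. Izmestiev and S. Tabachnikov, \emph{Ivory's theorem revisited}, J. Integrable Syst. \textbf{2}, xyx006 (2017).
\bibitem{USW} M. Uchiyama, T. Sasamoto, and M. Wadati, J. Phys. A \textbf{37}, 4985 (2004).
\bibitem{BKLD} G. Barraquand, A. Krajenbrink, and P. Le Doussal, J. Stat. Phys. \textbf{181}, 1149 (2020).
\end{thebibliography}
\end{document}
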